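\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Multi-rigidity in partial flag varieties via Chow hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the Liu--Sheshmani--Yau classification of multi-rigid sub-indices in partial flag varieties of type A, correcting one clause of the statement. A representative of a multiple of a Schubert class determines a hypersurface in a Grassmannian for each essential sub-index. One inequality makes it a Chow hypersurface, the dual inequality does the same for its dual, and the two together produce the required linear subspace. No rigidity theorem is assumed, not even for Grassmannians. We also deduce the classification of multi-rigid Schubert classes in type A.
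\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The class of a subvariety of a flag variety is a non-negative combination of Schubert classes, so each Schubert class $\sigma$ spans an extremal ray of the effective cone. One says that $\sigma$ is \emph{multi-rigid} when all irreducible subvarieties with class on this ray are Schubert varieties.

The first results on multi-rigidity came from the differential systems of Walters \cite{Wa} and Bryant \cite{Br}. That method was developed for compact Hermitian symmetric spaces by Hong \cite{Ho1,Ho2} and by Robles and The \cite{RT}, and Coskun and Robles \cite{CR} constructed irreducible representatives for multiples of the remaining classes. Hong and Mok \cite{HM} treated smooth Schubert varieties in Picard number one. Recently Ding and Li \cite{DL} treated Schubert varieties of subdiagram type in higher Picard number. For arbitrary Schubert classes in partial flag varieties, Liu, Sheshmani and Yau \cite{LSY}, continuing \cite{LSY0}, asked which members of the defining flag survive in every representative. We give a new proof of their answer in type A. Their separate results on orthogonal flag varieties and on general $G/P$ are not considered here.

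\subsection{Partial flag varieties of type A}
Put $V=\mathbb{C}^n$ and fix $0<d_1<\dots<d_k<n$. We write $\cF=F(d_1,\dots,d_k;n)$ for the variety of flags $\Lambda=(\Lambda_1\subset\dots\subset\Lambda_k)$ in $V$ with $\dim\Lambda_t=d_t$. As in \cite{LSY}, a Schubert class $\sigma_{a^\alpha}$ is labelled by sub-indices $1\le a_1<\dots<a_{d_k}\le n$ and upper indices $\alpha_i\in\{1,\dots,k\}$, exactly $d_t$ of which are at most $t$. For a complete flag $F_\bullet$, it is the class of the locus
$$\dim(\Lambda_t\cap F_{a_i})\ge\mu_{i,t}:=\#\{s\le i\mid\alpha_s\le t\}\qquad\text{for all }i,t.$$
Throughout, a \emph{representative} is an irreducible closed subvariety of $\cF$ of class $m\sigma_{a^\alpha}$ for some $m\ge1$.

We record $a^\alpha$ as a word $c=c_1\cdots c_n$, with $c_{a_i}=\alpha_i$ and with $c_j=k+1$ at all other places. At the boundary we put $a_0=\alpha_0=c_0=0$, $c_{n+1}=k+1$, and $a_i=\infty$ for $i>d_k$. An \emph{ascent} of $c$ is a place $1\le p<n$ with $c_p<c_{p+1}$.

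\begin{Def}[\cite{LSY}]
A sub-index $a_i<n$ is \emph{essential} when it is an ascent of $c$, that is, when $a_{i+1}>a_i+1$ or $\alpha_i<\alpha_{i+1}$. It is then \emph{multi-rigid} when each representative $X$ admits an $a_i$-dimensional subspace $F\subset V$ with $\dim(\Lambda_t\cap F)\ge\mu_{i,t}$ for all $\Lambda\in X$ and all $1\le t\le k$.
\end{Def}

We leave out $a_i=n$, where $F=V$ always works. The following is \cite[Theorem 1.2]{LSY}, with the correction explained in Remark \ref{corrections}.

\begin{Thm}\label{main}
For an essential sub-index $p=a_i<n$, the following are equivalent.
\begin{enumerate}
\item The sub-index $a_i$ is multi-rigid.
\item $c_{p-1}<c_{p+1}$ and $c_p<c_{p+2}$.
\item $a_{i-1}=a_i-1$, and we are in one of three cases:
\begin{itemize}
\item $a_{i+1}\ge a_i+3$;
\item $a_{i+1}=a_i+2$ and $\alpha_i<\alpha_{i+1}$;
\item $a_{i+1}=a_i+1$, $\alpha_{i-1}<\alpha_{i+1}$, and either $a_{i+2}\ge a_i+3$ or $\alpha_i<\alpha_{i+2}$.
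\end{itemize}
\end{enumerate}
\end{Thm}

\begin{Cor}\label{classes}
The class $\sigma_{a^\alpha}$ is multi-rigid if and only if every ascent of $c$ satisfies condition \textup{(2)} of Theorem \ref{main}, and $c_p<c_{q+1}$ whenever $p<q$ are consecutive ascents.
\end{Cor}

For $k=1$ the last condition is automatic, and we recover the classification for Grassmannians \cite{Ho2,RT,CR}.

\begin{Rem}\label{corrections}
These statements differ from the printed ones in two places.

(a) The last alternative in \cite[Theorem 1.2]{LSY} reads $\alpha_i<\alpha_{i+2}<\alpha_{i+1}$. The second inequality has to be dropped. It fails for the sub-index $2$ of $\sigma_{1^1,2^1,3^2,4^2}$ in $F(2,4;5)$, which is multi-rigid because this is the class of a point. This example also falls under \cite[Proposition 3.10]{LSY}.

(b) In \cite[Corollary 1.3]{LSY}, the compatibility of two sub-indices is tested in the Grassmannians $G(d_t,n)$ with $t\ge\min(\alpha_i,\alpha_j)$. Our condition $c_p<c_{q+1}$ is what results on replacing $\min$ by $\max$. Example \ref{nonnested} shows that the replacement is needed.
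\end{Rem}

\subsection{The method}
The proof in \cite{LSY} takes the classification of multi-rigid sub-indices in Grassmannians as an input. It computes the classes of images and fibres under the projections of $\cF$. The cases invisible in every single Grassmannian are handled by an induction on hyperplane sections and a tangent space argument.

Here one argument covers all cases, Grassmannians included. A representative $X$ and an ascent $p$ determine a hypersurface $D\subset G(n-p,n)$. If $c_p<c_{p+2}$, then $D$ consists of the subspaces meeting a $p$-dimensional cone $Y\subset V$. If $c_{p-1}<c_{p+1}$, duality gives an $(n-p)$-dimensional cone in $V^*$ in the same way. The two cones annihilate each other, so both are linear. The only results we quote are the Bruhat decomposition, the duality of Schubert bases, Kleiman's transversality theorem and the first properties of Chow hypersurfaces.

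Several ideas come from earlier work. Finding a possibly non-linear $Y$ first, and proving linearity afterwards, is the plan of \cite[Lemma 3.13 and Proposition 3.14]{LSY}; such varieties already occur in \cite{Br}. Our counterexamples use cones over plane curves and non-nested subspaces, as do those of \cite{LSY}; see also \cite{CR}. The operators $\partial_j$ below are the geometric divided differences of \cite{BGG,De}, which Brion \cite{Bri1} applied to subvarieties other than Schubert varieties. The hypersurface $D$ is a relative of the Chow--Lam locus of Pratt and Sturmfels \cite{PS}; see \cite{Pr} for related conormal geometry. Lemma \ref{chow} is in the spirit of the characterizations of Chow forms in \cite{GM} and \cite[Chapter 4]{GKZ}, which rest on conormal vectors of rank one. We prove it directly.

\subsection*{Organization of the paper}
In \S\ref{prelim}, we set up notation and state the standard facts we use. In \S\ref{hyper}, we construct $D$ and identify it under condition (2). In \S\ref{classification}, we pass from $D$ to rank conditions, build the counterexamples, and prove Theorem \ref{main} and Corollary \ref{classes}.

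\section{Preliminaries}\label{prelim}
In this section, we restate the basic geometry of $\cF$ in terms of words. A reference for the facts on Schubert cells is \cite[\S1]{Bri2}.

\subsection{Words and Schubert varieties}\label{words}
A \emph{word} is a rearrangement $u=u_1\cdots u_n$ of $c$. Let $s_ju$ be the word obtained by exchanging $u_j$ and $u_{j+1}$, and put
$$r_{j,t}(u)=\#\{i\le j\mid u_i\le t\},\qquad \ell(u)=\#\{(i,j)\mid i<j,\ u_i>u_j\}.$$
We abbreviate $r_{j,t}(c)$ to $r_{j,t}$, so that $\mu_{i,t}=r_{a_i,t}$. The Schubert variety
$$\Sigma_u(F_\bullet)=\{\Lambda\in\cF\mid\dim(\Lambda_t\cap F_j)\ge r_{j,t}(u)\text{ for all }j,t\}$$
is irreducible of dimension $\ell(u)$. Its codimension is the number of \emph{increasing pairs}, meaning pairs $i<j$ with $u_i<u_j$. We denote its class by $\sigma_u$.

It is enough to impose the conditions in which $j$ is an ascent of $u$. Indeed, along a weakly decreasing stretch of $u$, the function $j\mapsto r_{j,t}(u)$ is first constant and then grows by one at each step, so the conditions at the two ends imply those in between. In particular $\sigma_c=\sigma_{a^\alpha}$.

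Let $u^{(t)}$ be obtained from $u$ by replacing the letters $\le t$ by $1$ and the others by $2$. The projection $\cF\to G(d_t,n)$ maps $\Sigma_c$ onto $\Sigma_{c^{(t)}}$. The image $X_t$ of a representative $X$ satisfies
\begin{equation}\label{dimXt}
\dim X_t=\ell(c^{(t)}).
\end{equation}
To see this, let $\eta$ be the pullback of the Pl\"ucker class. Then $\dim X_t$ is the largest $e$ with $\eta^e\cdot[X]\ne0$, and this number is the same for $X$ and for $\Sigma_c$.

\subsection{Relative position}
Let $\cB$ be the variety of complete flags $U^\bullet=(V=U^0\supset\dots\supset U^n=0)$, indexed by codimension. Each pair $(\Lambda,U^\bullet)\in\cF\times\cB$ has a \emph{position}, the unique word $u$ with
$$\codim_{\Lambda_t}(\Lambda_t\cap U^j)=r_{j,t}(u)\qquad\text{for all }j,t.$$
By the Bruhat decomposition, the pairs in position $u$ form one $GL(V)$-orbit, of codimension $\ell(u)$.

For an irreducible closed $X\subset\cF$, let $I_u(X)$ be the set of pairs in position $u$ with $\Lambda\in X$, and let $Z_u=Z_u(X)$ be the closure of its image in $\cB$. The map $I_u(X)\to X$ is a locally trivial bundle whose fibre is an orbit of a connected group. Hence
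\begin{equation}\label{dimI}
I_u(X)\text{ is irreducible of dimension }\dim\cB+\dim X-\ell(u).
\end{equation}
For fixed $U^\bullet$, the flags $\Lambda$ in position $u$ form a Schubert cell, and the closures of these cells give the basis Poincar\'e dual to the $\sigma_u$. By Kleiman's theorem \cite{Kl}, a general translate of a cell of codimension $\dim X$ meets $X$ transversally, and its boundary misses $X$. Therefore
\begin{equation}\label{kleiman}
\text{if }\ell(u)=\dim X,\text{ then }\sigma_u\text{ occurs in }[X]\iff Z_u=\cB.
\end{equation}

For $1\le j<n$, a \emph{$j$-line} in $\cB$ is a fibre of the $\PP^1$-bundle that forgets $U^j$. For an irreducible closed $Z\subset\cB$, let $\partial_jZ$ be the union of the $j$-lines meeting $Z$. It is irreducible and closed, and it either equals $Z$ or has dimension $\dim Z+1$.

Any two flags are joined by a chain of such lines, and no $p$-line is needed if the flags share $U^p$. So every $Z\ne\cB$ is enlarged by some $\partial_j$. If only $\partial_p$ enlarges $Z$, then $Z$ is the preimage of a subvariety of $G(n-p,n)$ under $U^\bullet\mapsto U^p$.

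\begin{Lem}\label{lines}
If $u_j\le u_{j+1}$, then $\partial_jZ_u=\partial_jZ_{s_ju}=Z_u$.
\end{Lem}
\begin{proof}
Fix $\Lambda$ and move $U^\bullet$ along a $j$-line. Only the order of the letters at places $j$ and $j+1$ of the position can change. The images of the spaces $\Lambda_t\cap U^{j-1}$ filter the plane $U^{j-1}/U^{j+1}$. If none of these images is a line, the two letters are equal. Otherwise they are in decreasing order when $U^j/U^{j+1}$ is that line, and in increasing order at all other points. Thus the images of $I_u(X)$ and $I_{s_ju}(X)$ meet the same $j$-lines, and the first image is dense in each of them. Now take closures.
\end{proof}

\subsection{Duality}
Taking annihilators identifies $\cF$ with a flag variety of $V^*$, in which $\Lambda_t^\perp$ is the member numbered $k+1-t$. Both for Schubert varieties and for positions, a word $u$ becomes the word $u^*$ with $u^*_j=k+2-u_{n+1-j}$. So a representative $X$ for $c$ gives a representative $X^\perp$ for $c^*$. An ascent $p$ becomes the ascent $n-p$, and the two inequalities in Theorem \ref{main}(2) are interchanged. For a subspace $F$ of dimension $p$,
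\begin{equation}\label{dualrank}
\dim(\Lambda_t\cap F)\ge r_{p,t}\iff\dim(\Lambda_t^\perp\cap F^\perp)\ge r_{n-p,\,k+1-t}(c^*).
\end{equation}

\subsection{Chow hypersurfaces}
By a \emph{cone} we mean an irreducible closed subvariety of a vector space that is stable under scaling. For a cone $Y\subset V$ of dimension $p$, with $0<p<n$, the set
$$\Ch(Y)=\{U\in G(n-p,n)\mid U\cap Y\ne0\}$$
is an irreducible hypersurface, and it determines $Y$ \cite[Chapter 3, \S2]{GKZ}.

\section{The hypersurface attached to an ascent}\label{hyper}
In this section, we fix a representative $X$ and an ascent $p$ of $c$, and we study $Z_{s_pc}$. A small case shows what to expect.

\begin{Ex}
Take $c=2132$ in $F(1,3;4)$ and $p=2$, the class of \cite[Example 3.11]{LSY}. Then $X$ is a surface of incident point-plane pairs in $\PP^3$. By \eqref{dimXt}, the points form a curve $C$ and the planes form a one-parameter family. By Proposition \ref{DE} below, the lines $U$ with $\Lambda_1\subset U\subset\Lambda_2$ for some $\Lambda\in X$ form a hypersurface $D\subset G(2,4)$. It is contained in, and hence equal to, each of two irreducible hypersurfaces: the lines meeting $C$, and the lines lying in a plane of the family. So every line in such a plane meets $C$. All these planes therefore contain $C$, and $C$ is a line.
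\end{Ex}

\begin{Prop}\label{DE}
\leavevmode
\begin{enumerate}
\item $Z_{s_pc}$ is the preimage of an irreducible hypersurface $D\subset G(n-p,n)$.
\item If $p\le n-2$ and $c_p<c_{p+2}$, there is an irreducible closed $E\subset G(n-p-1,n)$ of codimension two such that $D=\{U\mid U\supset K\text{ for some }K\in E\}$.
\end{enumerate}
\end{Prop}
\begin{proof}
By \eqref{dimI}, $\codim Z_u\ge\ell(u)-\ell(c)$ for every word $u$. Call $u$ \emph{tight} if equality holds. By \eqref{kleiman}, $c$ is the unique tight word with $\ell(u)=\ell(c)$. Since $\partial_j$ raises dimension by at most one, Lemma \ref{lines} gives two rules for a tight word $u$:
\begin{itemize}
\item[(a)] if $u_j<u_{j+1}$, then $s_ju$ is tight and $\ell(s_ju)=\ell(u)+1$;
\item[(b)] if $\partial_j$ enlarges $Z_u$, then $s_ju$ is tight and $\ell(s_ju)=\ell(u)-1$.
\end{itemize}

(1) By (a), $Z_{s_pc}$ has codimension one. If $\partial_j$ enlarges it, then $s_js_pc=c$ by (b), so $j=p$.

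(2) Put $v=s_{p+1}s_pc$. Its letters at places $p,p+1,p+2$ are $c_{p+1},c_{p+2},c_p$. By (a), $v$ is tight and $Z_v$ has codimension two. Suppose that $\partial_j$ enlarges $Z_v$. Some $\partial_i$ enlarges the resulting divisor $Z_{s_jv}$, and applying (b) twice gives $v=s_js_ic$.

The first $p$ letters of $v$ and of $c$ form different multisets, and so do the first $p+1$ letters. Hence $\{i,j\}=\{p,p+1\}$. Moreover $v\ne s_ps_{p+1}c$, since the latter word has $c_{p+1}$ at place $p+2$. So $j=p+1$, and $Z_v$ is the preimage of some $E\subset G(n-p-1,n)$. The equality $Z_{s_pc}=\partial_{p+1}Z_v$ of Lemma \ref{lines} is the asserted description of $D$.
\end{proof}

The next lemma concerns Grassmannians only.

\begin{Lem}\label{chow}
Let $2\le b<n$, and let $E\subset G(b-1,n)$ be irreducible and closed of codimension two. Suppose that
$$D=\{U\in G(b,n)\mid U\supset K\text{ for some }K\in E\}$$
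is a hypersurface. Then $D=\Ch(Y)$ for a cone $Y$ of dimension $n-b$.
\end{Lem}
\begin{proof}
For subspaces $A\subset B$, write $[A,B]$ for the set of $b$-planes between them. At a smooth point $U$ of $D$, the conormal line is spanned by a non-zero map $\xi_U\colon V/U\to U$, which pairs with $T_UG(b,n)=\Hom(U,V/U)$ by the trace. Since $T_U[A,B]=\Hom(U/A,B/U)$,
\begin{equation}\label{conormal}
U\in[A,B]\subset D\quad\Longrightarrow\quad\xi_U(B/U)\subset A.
\end{equation}

The pairs $K\subset U$ with $K\in E$ form an irreducible variety of dimension $\dim E+n-b=\dim D+b-2$, which maps onto $D$. Thus the hyperplanes of $U$ belonging to $E$ form a closed set of dimension at least $b-2$. Each of them contains the image of $\xi_U$, by \eqref{conormal} applied to $[K,V]$. It follows that this image is a line $y(U)$, and that \emph{every} hyperplane of $U$ containing $y(U)$ belongs to $E$.

Let $\Gamma\subset\PP(V)\times D$ be the closure of the graph of $U\mapsto y(U)$. We claim that
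\begin{equation}\label{move}
(y,U)\in\Gamma,\quad U\subset L,\quad\dim L=b+1\quad\Longrightarrow\quad\{y\}\times[y,L]\subset\Gamma.
\end{equation}
The triples $(y,U,L)$ on the left form an irreducible variety, and the conclusion is a closed condition. We may therefore assume that $D$ is smooth at $U$, that $y=y(U)$, and that $\xi_U(L/U)\ne0$. Each $U'\in[y,L]$ contains a hyperplane of $U$ through $y$, so $[y,L]\subset D$. For $U'$ in a neighbourhood of $U$ in $[y,L]$, the space $\xi_{U'}(L/U')$ is still non-zero, and it lies in $y$ by \eqref{conormal}. Hence $y(U')=y$ on a dense subset of $[y,L]$, which proves \eqref{move}.

Any two $b$-planes through $y$ are joined by a chain of $b$-planes through $y$ in which neighbours span a $(b+1)$-plane. Let $\PP(Y)$ be the image of $\Gamma$ in $\PP(V)$. By \eqref{move}, $\Gamma$ consists of all pairs $y\subset U$ with $y\in\PP(Y)$. Since $\Gamma\to D$ is birational, $\dim\PP(Y)=\dim D-\dim G(b-1,n-1)=n-b-1$, and $D=\Ch(Y)$.
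\end{proof}

\begin{Prop}\label{linear}
If $c_{p-1}<c_{p+1}$ and $c_p<c_{p+2}$, then the hypersurface $D$ of Proposition \ref{DE} equals $\Ch(F)$ for a $p$-dimensional linear subspace $F\subset V$.
\end{Prop}
\begin{proof}
We have $D=\Ch(Y)$ for a cone $Y$ of dimension $p$. For $p\le n-2$ this follows from Proposition \ref{DE} and Lemma \ref{chow}. For $p=n-1$ we take the cone over $D\subset\PP(V)$. The same statement for $X^\perp$ gives a cone $Y'\subset V^*$ of dimension $n-p$ with $\{U^\perp\mid U\in D\}=\Ch(Y')$.

Let $0\ne\phi\in Y'$. Every subspace of codimension $p-1$ in $\ker\phi$ belongs to $D$, and so contains a non-zero vector of $Y$. Hence $\dim(Y\cap\ker\phi)\ge p$, and $\phi$ vanishes on the irreducible variety $Y$. So $Y$ lies in the annihilator of the span of $Y'$. That annihilator has dimension at most $p$, so it equals $Y$.
\end{proof}

\section{Multi-rigid sub-indices and classes}\label{classification}
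In this section, we translate Proposition \ref{linear} into rank conditions and show that its hypotheses are necessary. For both purposes we allow the members of the defining flag to be non-linear.

\subsection{Rank conditions}
\begin{Def}
A \emph{$j$-directrix} of a closed set $X\subset\cF$, for the word $c$, is a cone $Y\subset V$ of dimension $j$ such that $\dim(\Lambda_t\cap Y)\ge r_{j,t}$ for all $\Lambda\in X$ and all $t$.
\end{Def}

Thus an ascent $p$ is multi-rigid exactly when every representative has a linear $p$-directrix.

\begin{Prop}\label{rank}
Let $X$ be a representative, $p$ an ascent, and $D$ the hypersurface of Proposition \ref{DE}.
\begin{enumerate}
\item If $Y$ is a $p$-directrix of $X$, then $D=\Ch(Y)$. In particular, $X$ has at most one $p$-directrix.
\item If $D=\Ch(F)$ with $F$ linear, then $F$ is a $p$-directrix of $X$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Put $t=c_p$. For $(\Lambda,U^\bullet)\in I_{s_pc}(X)$, the space $\Lambda_t\cap U^p$ has codimension $r_{p,t}-1$ in $\Lambda_t$, so it contains a non-zero vector of $Y$. Hence $D\subset\Ch(Y)$, and both are irreducible hypersurfaces.

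(2) We must show that $\dim(A\cap F)\ge r_{p,t}$ for all $t$ and all $A\in X_t$.

\smallskip
{\bf Case I: $t=c_p$.} By \eqref{dimXt} and \eqref{dimI}, $Z_{s_pc^{(t)}}(X_t)$ is a proper irreducible subvariety of $\cB$. It contains the divisor $Z_{s_pc}(X)$, so the two are equal. The stabilizer of $A$ is transitive on the $U\in G(n-p,n)$ with $\codim_A(A\cap U)=r_{p,t}-1$. Each such $U$ therefore extends to a flag in position $s_pc^{(t)}$ with $A$, and so lies in $D$. Taking the closure, $D$ contains every $U$ with $\codim_A(A\cap U)<r_{p,t}$.

Now choose a complement $U$ of $F$ in $V$ that contains a complement of $A\cap F$ in $A$. Since $U\notin\Ch(F)=D$, we obtain $\dim(A\cap F)=\codim_A(A\cap U)\ge r_{p,t}$.

\smallskip
{\bf Case II: $t>c_p$.} Put $s=c_p$. For $(\Lambda,U^\bullet)\in I_c(X)$, the space $\Lambda_s\cap U^{p-1}$ has codimension $r_{p,s}-1$ in $\Lambda_s$, so it meets $F$ non-trivially by Case I. As $\Lambda_s\subset\Lambda_t$,
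\begin{equation}\label{meet}
\Lambda_t\cap U^{p-1}\cap F\ne0.
\end{equation}
The composite $I_c(X)\to I_{c^{(t)}}(X_t)\to\cB$ is dominant by \eqref{kleiman}. The middle term is irreducible of dimension $\dim\cB$ by \eqref{dimXt} and \eqref{dimI}. So the first map is dominant, and the closed condition \eqref{meet} holds on all of $I_{c^{(t)}}(X_t)$. Over a given $A\in X_t$, the space $A\cap U^{p-1}$ runs through all subspaces of $A$ of codimension $r_{p-1,t}=r_{p,t}-1$. All of them meet $F$ non-trivially, so $\dim(A\cap F)\ge r_{p,t}$.

\smallskip
{\bf Case III: $t<c_p$.} The hypersurface attached to $X^\perp$ and the ascent $n-p$ is $\Ch(F^\perp)$. Since $t<c_{p+1}$, we have $k+1-t\ge c^*_{n-p}$. Apply the first two cases to $X^\perp$ and use \eqref{dualrank}.
\end{proof}

\subsection{Construction of representatives}
The counterexamples modify a Schubert variety along one segment of its word. Fix a complete flag $F_\bullet$ and integers $0\le g<h\le n$. Put $W=F_h/F_g$ and $c'=c_{g+1}\cdots c_h$. The word $c'$ labels a Schubert variety in the variety $\cF'$ of flags $\Lambda'_1\subset\dots\subset\Lambda'_k$ in $W$ with $\dim\Lambda'_t=r_{h,t}-r_{g,t}$. Members of these flags may coincide, or equal $0$ or $W$.

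\begin{Lem}\label{segment}
Let $X'\subset\cF'$ be closed of dimension $\ell(c')$. Suppose that, for the word $c'$, it has a $j$-directrix $Y'_j$ at each ascent $j$ of $c'$. Then there is a representative $X\subset\cF$ for which the preimage of each $Y'_j$ in $F_h$ is a $(g+j)$-directrix.
\end{Lem}
\begin{proof}
Let $O\subset\cF$ be the locus where $\dim(\Lambda_t\cap F_j)=r_{j,t}$ for all $t$ and all $j$ with $j\le g$ or $j\ge h$. Define $\rho\colon O\to\cF'$ by letting $\Lambda'_t$ be the image of $\Lambda_t\cap F_h$ in $W$. If $Y\subset F_h$ is the preimage of a cone $Y'\subset W$, then
\begin{equation}\label{lift}
\dim(\Lambda_t\cap Y)=r_{g,t}+\dim(\Lambda'_t\cap Y').
\end{equation}
In particular $\rho^{-1}(\Sigma_{c'})=O\cap\Sigma_c$, which has dimension $\ell(c)$. The stabilizer of the $F_j$ with $j\le g$ or $j\ge h$ acts on $O$ and acts transitively on $\cF'$, so all fibres of $\rho$ are isomorphic. Hence $\rho^{-1}(X')$ also has dimension $\ell(c)$. Let $X$ be the closure of a component of that dimension.

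At every ascent $j$ of $c$, the variety $X$ has a $j$-directrix $Y_j$. For $g<j<h$ it is the preimage of $Y'_{j-g}$, by \eqref{lift} and semicontinuity. For the other $j$ it is $F_j$.

Suppose that $\sigma_u$ occurs in $[X]$. By \eqref{kleiman}, a general $U^\bullet$ is in position $u$ with some $\Lambda\in X$. Since $U^j\cap Y_j=0$,
$$r_{j,t}(u)=\codim_{\Lambda_t}(\Lambda_t\cap U^j)\ge\dim(\Lambda_t\cap Y_j)\ge r_{j,t}$$
for all $t$ and all ascents $j$ of $c$. By \S\ref{words}, $\Sigma_u\subset\Sigma_c$. The dimensions agree, so $u=c$. Thus $X$ is a representative.
\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{main}]
The inequality $c_{p-1}<c_{p+1}$ forces $c_{p-1}\le k$, that is, $a_{i-1}=a_i-1$. Given this, the three cases of (3) are condition (2) written out for $a_{i+1}-a_i\ge3$, $a_{i+1}-a_i=2$ and $a_{i+1}-a_i=1$. So it suffices to compare (1) and (2).

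\smallskip
\underline{Sufficiency.} If (2) holds, every representative has a linear $p$-directrix, by Propositions \ref{linear} and \ref{rank}(2).

\smallskip
\underline{Necessity.} Suppose that (2) fails. By duality we may assume that $p\ge2$ and $c_{p-1}\ge c_{p+1}>c_p$. Take $g=p-2$ and $h=p+1$, so that $\dim W=3$ and $c'=c_{p-1}c_pc_{p+1}$. The last two letters form the only increasing pair of $c'$. So $2$ is its only ascent, and $\ell(c')=\dim\cF'-1$.

The member $\Lambda'_{c_p}$ of a flag in $\cF'$ is a line. Let $C\subset W$ be the cone over a smooth conic, and let $X'\subset\cF'$ be the divisor defined by $\Lambda'_{c_p}\subset C$. Let $\Lambda'\in X'$. For $t<c_{p+1}$ we have $\Lambda'_t\subset\Lambda'_{c_p}\subset C$. For $t\ge c_{p+1}$ we have $\dim(\Lambda'_t\cap C)\ge\dim\Lambda'_t-1=r_{2,t}(c')$. Hence $C$ is a $2$-directrix of $X'$.

Lemma \ref{segment} now gives a representative with a non-linear $p$-directrix. By the uniqueness in Proposition \ref{rank}(1), it has no linear one.
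\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
\underline{Sufficiency.} Let $X$ be a representative. By Theorem \ref{main}, it has a linear directrix $F_p$ at each ascent $p$. It suffices to show that these subspaces are nested, for then $X$ lies in a Schubert variety $\Sigma_c$ of the same dimension.

Let $p<q$ be consecutive ascents and put $t=c_p<c_{q+1}$. A general $U^\bullet$ is in position $c$ with some $\Lambda\in X$. Since $\Lambda_t\cap U^{p-1}$ has codimension $r_{p,t}-1$ in $\Lambda_t$, it contains the line $F_p\cap U^{p-1}$. Since $\Lambda_t\cap U^{q+1}$ has codimension $r_{q,t}$ in $\Lambda_t$ and meets $F_q$ trivially, it is a complement of $\Lambda_t\cap F_q$ in $\Lambda_t$. Therefore
$$F_p\cap U^{p-1}\subset\Lambda_t\subset F_q+U^{q+1}.$$
Fix a general $U^{p-1}$ and let $U^{q+1}$ vary inside it. As $F_q+U^{p-1}=V$, the right side is a general hyperplane containing $F_q$. So the left side, which is a general line of $F_p$, lies in $F_q$. Hence $F_p\subset F_q$.

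\smallskip
\underline{Necessity.} If the class is multi-rigid, then so is each ascent, and condition (2) holds by Theorem \ref{main}. Suppose that $p<q$ are consecutive ascents with $c_p\ge c_{q+1}$. Take $g=p-1$ and $h=q+1$, so that $c'=c_p\cdots c_{q+1}$ has exactly the two ascents $1$ and $\dim W-1$. Put $s=c_{q+1}-1$ and $t=c_p$, so that $s<t$. Choose a line $x$ and a hyperplane $H$ in $W$ with $x\not\subset H$, and set
$$X'=\{\Lambda'\in\cF'\mid\Lambda'_s\subset H,\ x\subset\Lambda'_t\}.$$
The two conditions say precisely that $x$ and $H$ are directrices at the two ascents of $c'$.

We compute the codimension of $X'$. The first condition has codimension $\dim\Lambda'_s$, and it implies $x\not\subset\Lambda'_s$. The second then asks the non-zero space $\Lambda'_t/\Lambda'_s$ to contain a given line, which has codimension $\dim(W/\Lambda'_t)$. The sum counts the letters of $c'$ smaller than its last letter and those larger than its first. This is the number of increasing pairs of $c'$, because $c_{p+1}\ge\dots\ge c_q$ and $c_p\ge c_{q+1}$. Hence $\dim X'=\ell(c')$.

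By Lemma \ref{segment}, there is a representative whose $p$-directrix is not contained in its $q$-directrix. These directrices are unique by Proposition \ref{rank}(1), so it is not a Schubert variety.
\end{proof}

\begin{Ex}\label{nonnested}
The class $\sigma_{1^2,4^1,5^1,6^2}$ in $F(2,4;6)$ has word $233112$. Both of its ascents, $1$ and $5$, are multi-rigid, but $c_1=c_6$, so the class is not. Its Schubert variety is given by $F_1\subset\Lambda_2$ and $\Lambda_1\subset F_5$. The same conditions with $F_1\not\subset F_5$ define the non-Schubert representative constructed above.
\end{Ex}

\end{document}
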